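\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\H{\mathbb H}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}
\def\eps{\varepsilon}

\title[Equations of arbitrary order with real zeros]{Linear differential equations of arbitrary order with a basis of solutions having only real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $w^{(n)}+A_{n-2}w^{(n-2)}+\dots+A_0w=0$ has entire coefficients whose largest order $\rho$ satisfies $1<\rho<\infty$. We prove that if the equation has a basis of real solutions with only real zeros, then it is a symmetric power of a second order equation, or it arises from an equation with constant coefficients by a change of variable. In particular, $2\rho$ is an integer, whatever the value of $n$. We also determine all bases without zeros. The proofs rest on a local rigidity theorem: near a typical point where their logarithmic derivatives start to grow exponentially, the quotients of the solutions are periodic up to an exponentially small error.
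\end{abstract}

\maketitle

\section{Introduction and results}

Let $n\ge2$, let $A_0,\dots,A_{n-2}$ be entire, and let $\rho$ be the largest of their orders. We ask when
\begin{equation}\label{ode}
w^{(n)}+A_{n-2}w^{(n-2)}+\dots+A_0w=0
\end{equation}
has a basis of solutions $w_1,\dots,w_n$ all of whose zeros are real. The absence of the term with $w^{(n-1)}$ is a normalization which makes the Wronskian constant.

If the coefficients are polynomials, they must be constant. This was proved by Hellerstein, Shen and Williamson \cite{HSW} for $n=2$, and by Br\"uggemann \cite{Br} and Steinmetz \cite{St} in general. Bases without zeros had been treated by Frank \cite{Fr}.

For transcendental coefficients the subject goes back to Bank and Laine \cite{BL}; see \cite{Laine} for an account, and \cite{BaL} for higher order equations with a dominant coefficient. When $n=2$, Bergweiler and Eremenko \cite{BE1,BE2} showed that $\rho$ can be any number greater than $1/2$ although two independent solutions have zeros with finite exponent of convergence. Real zeros are far more restrictive. After work of Langley \cite{L1,L2}, Bergweiler, Eremenko and Rempe \cite[Theorems 1.1--1.3]{BER} obtained the following result. An entire function is called \emph{real} if it is real on $\R$.

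\begin{thmx}\label{thmA}
Let $A$ be entire of order $\rho\in(1,\infty)$. Suppose that $y''+Ay=0$ has two linearly independent real solutions whose product has infinitely many zeros, all of them real. Then $\rho$ or $2\rho$ is an odd integer, and $A$ has completely regular growth. All such values of $\rho$ occur.
\end{thmx}

They asked to what extent this remains true for equations of higher order. There are two evident sources of examples. First, if $P$ is a polynomial and $c_1,\dots,c_n$ are distinct numbers with sum $0$, then
\begin{equation}\label{ex1}
w_j(z)=\exp\Big(-\frac{n-1}2P(z)+c_j\int_0^ze^{P(t)}\,dt\Big)
\end{equation}
is a zero-free basis of an equation \eqref{ode} with $\rho=\deg P$. Second, if $y_1,y_2$ are independent solutions of $y''+Ay=0$ with only real zeros, then
\begin{equation}\label{ex2}
w_j=y_1^{\,n-j}y_2^{\,j-1}
\end{equation}
is a basis for the \emph{symmetric power} of this equation. Its coefficients are differential polynomials in $A$, and $A_{n-2}=\binom{n+1}3A$. Our main result says that there are no other examples.

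\begin{theorem}\label{main}
Let $1<\rho<\infty$ and let $w_1,\dots,w_n$ be a basis of solutions of \eqref{ode}.
\begin{enumerate}
\item[$(a)$] If the $w_j$ are real and have only real zeros, then, up to their order and to constant factors, they have the form \eqref{ex1} or \eqref{ex2}.
\item[$(b)$] If the $w_j$ have no zeros, then they have the form \eqref{ex1} up to constant factors.
\end{enumerate}
\end{theorem}

If $y_1y_2$ in \eqref{ex2} has finitely many zeros, then the order of $A$ is an integer. Thus Theorems \ref{thmA} and \ref{main} give the following.

\begin{corollary}
For every $n\ge2$, the orders $\rho\in(1,\infty)$ of the equations \eqref{ode} having a real basis with only real zeros are exactly $\frac32,2,\frac52,3,\dots$. If the basis has infinitely many zeros, then $\rho$ or $2\rho$ is an odd integer, and $A_{n-2}$ has completely regular growth.
\end{corollary}

\begin{remark}
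No regularity of growth is assumed, and no coefficient is assumed to dominate the others. The condition $\rho>1$ is needed in Theorem \ref{main}: the functions $1,e^z,\exp e^z$, multiplied by $\exp(-z-e^z/3)$, form a real zero-free basis with $\rho=1$ which is of neither type. We do not classify the equations with $\rho\le1$, nor the non-real bases that have zeros.
\end{remark}

\begin{remark}
The geometric proof in \cite{BER} uses quasiconformal surgery, which is not available for $n\ge3$. We work with subharmonic scaling limits, a method developed by Eremenko and Sodin (see \cite{E}) and applied to holomorphic curves without inflection points by Eremenko and Zhang \cite{EZ}. We also use a two-phase Lipschitz estimate of the kind introduced in \cite{ACF}, and a stationary limit in the manner of Furstenberg \cite{Fu}. The main new ingredient is the local rigidity expressed by Theorem \ref{local}.
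\end{remark}

Section \ref{s2} contains the preliminaries, the statement of Theorem \ref{local} and an outline of its proof. That proof occupies sections \ref{s3}--\ref{s5}. Theorem \ref{main} is deduced in sections \ref{s6} and \ref{s7}.

\section{Preliminaries, and outline of the proof}\label{s2}

\subsection{Wronskians}\label{wr}
Let $w_1,\dots,w_n$ be linearly independent holomorphic functions. For $J\subset\{1,\dots,n\}$ let $X_J$ be the span of the $w_j$ with $j\in J$, let $W_J$ be their Wronskian, and let $L_J$ be the monic differential operator with kernel $X_J$. The index is omitted when $J=\{1,\dots,n\}$. Put $\partial=d/dz$, $N=\binom n2$ and
\[
u_j=\frac{w_j'}{w_j},\qquad u_{ij}=u_j-u_i,\qquad \Delta_J=\frac{W_J}{\prod_{j\in J}w_j},\qquad E_J=\frac{\Delta_J\Delta_{J^c}}{\Delta}.
\]
Then $\Delta_{\{i,j\}}=\pm u_{ij}$, and $\Delta_J$ is a differential polynomial in the $u_{ij}$. It is unchanged when the $w_j$ are multiplied by a common factor, and it transforms as a differential of weight $\binom{|J|}2$. Writing $Ii$ for $I\cup\{i\}$, we have by Jacobi's identity
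\begin{equation}\label{q}
q^I_{ij}:=\Big(\log\frac{W_{Ij}}{W_{Ii}}\Big)'=u_{ij}+\frac{\Delta_{Ij}'}{\Delta_{Ij}}-\frac{\Delta_{Ii}'}{\Delta_{Ii}}=\pm\frac{\Delta_I\Delta_{Iij}}{\Delta_{Ii}\Delta_{Ij}}.
\end{equation}
For disjoint $J,J'$ a telescoping product gives
\begin{equation}\label{tel}
\frac{W_{J\cup J'}}{W_JW_{J'}}=\pm\frac{\Delta_{J\cup J'}}{\Delta_J\Delta_{J'}}=\pm\prod_{i\in J,\,j\in J'}q^I_{ij},
\end{equation}
where $I$ consists of the predecessors of $i$ in $J$ and of $j$ in $J'$. Also, $L_J$ is a product of factors $\partial-u_j-\Delta_{Ij}'/\Delta_{Ij}+\Delta_I'/\Delta_I$, one for each $j\in J$.

Throughout, $b$ denotes the least element of a set $B$, and $c$ that of a set $C$ when used as an index. Let $Y_l$ be a non-zero constant multiple of the Wronskian of the first $l$ functions $w_j/w_b$, $j\in B$, with $Y_0=Y_1=1$. For any constants of integration,
\begin{equation}\label{iter}
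\psi_1=1,\qquad \psi_l=\int f_1\int f_2\cdots\int f_{l-1},\qquad f_l=\frac{Y_{l-1}Y_{l+1}}{Y_l^2},
\end{equation}
is a basis of $X_B/w_b$ with Wronskian $Y_{|B|}$.

\subsection{Subharmonic limits}
Let $G$ be a domain and $T=T_k\to\infty$. We consider sequences $f=(f_k)$ of functions defined on $T_kG'$ for each $G'\Subset G$ and large $k$. We suppress $k$ and pass to subsequences whenever convenient. ``Near $z_0\in G$'' means on $TU$ for a fixed neighborhood $U$ of $z_0$. Derivatives and translations refer to the unscaled variable.

The \emph{size} $[f]$ is the limit in measure of $T^{-1}\log|f(Tz)|$; the values $\pm\infty$ are allowed. A holomorphic $f$ is \emph{tame} if $\log|f|\le O(T)$ on compact sets. Then $[f]$ is subharmonic or $\equiv-\infty$. We call $f$ \emph{small} where $|f|\le e^{-cT}$ with some $c>0$. A tame $f$ is small near $z_0$ if and only if $[f](z_0)<0$. We call $f$ \emph{regular} if a constant multiple $\hat f$ is tame with $[\hat f]\not\equiv-\infty$. In this case
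\begin{equation}\label{logder}
f'/f\to[\hat f]_x-i[\hat f]_y\quad\text{and}\quad (f'/f)^{(m)}\to0\quad(m\ge1)
\end{equation}
in measure; see \cite[\S2]{EZ}. So differentiation does not increase sizes.

Given $\eps>0$, for large $k$ we have $|T^{-1}\log|\hat f|-[\hat f]|\le\eps$ and $|f'/f|\le T$ outside \emph{exceptional discs} whose radii have sum at most $\eps T$; see \cite{Az}. By the maximum principle, a holomorphic quotient of a tame function by $\hat f$ is tame. Inequalities between sizes are first obtained almost everywhere. They hold everywhere if both sides are sums of subharmonic and continuous functions.

If $v_1,\dots,v_s\ge0$, $s\ge2$, are subharmonic and no two are positive at the same point, then the Carleman--Tsuji estimate \cite[Chapter 8]{Ha} gives
\begin{equation}\label{tsuji}
\prod_j\max_{|z|=r}v_j\le C\Big(\frac rR\Big)^{s^2/2}\prod_j\max_{|z|=R}v_j,\qquad r\le R.
\end{equation}
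We call non-trivial such functions \emph{phases}. In the plane there are at most two phases of linear growth, and boundedly many of a given finite order.

\subsection{Families and tracts}
A \emph{family} in $G$ is a sequence of systems $w_1,\dots,w_n$ such that the $w_j$ and $W$ have no zeros, all $\Delta_J$ are regular, and all $u_{ij}$ are tame. For $J$ and $J^c$ non-empty put
\[
\tau_{ij}=[u_{ij}]^+,\qquad M=\max\tau_{ij},\qquad e_J=[E_J]+\sum_{i\in J,\,j\notin J}\tau_{ij}.
\]
Note that $\tau_{ij}\le\max\{\tau_{il},\tau_{lj}\}$. The classes of the relation $\tau_{ij}(z)=0$ are the \emph{clusters} at $z$. The components of $\{M>0\}$ are the \emph{tracts}. Boundary points are always meant to lie in $G$.

\begin{lemma}\label{tracts}
$(a)$ We have $[q^I_{ij}]\le\tau_{ij}$, with equality where $\tau_{ij}>0$. The function $e_J$ is non-negative and subharmonic, or $\equiv+\infty$.

$(b)$ If $\tau_{ij}(z_0)>0$ for all $i\in J$, $j\notin J$, then near $z_0$ we have $e_J=0$, and $\Delta_J$ and these $u_{ij}$ have no zeros. Every $\tau_{ij}$ is continuous, and harmonic where positive.

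$(c)$ On a component $D$ of $\{\tau_{ij}>0\}$ the set $J=\{l:\tau_{il}<\tau_{ij}\}$ is constant, and $e_J=0$ on $\overline D$. In a tract $M$ is harmonic, and the classes of the relation $\tau_{ij}<M$ are constant.
\end{lemma}

\begin{proof}
Part $(a)$ follows from \eqref{q}, \eqref{tel} and \eqref{logder}. In $(b)$, the $\tau_{ij}$ in question exceed a positive constant in a fine neighborhood of $z_0$, which contains most small circles about $z_0$. There $e_J=0$. Hence $e_J=0$ near $z_0$, and its subharmonic summands are harmonic. On one of these circles avoiding the exceptional discs, the holomorphic function $E_J\prod u_{ij}$ tends to $\pm1$. So it has no zeros inside.

For $(c)$, if $\tau_{il}<\tau_{ij}$ at one point, then $\tau_{jl}=\tau_{ij}$ nearby, and thus in $D$. By the maximum principle $\tau_{il}<\tau_{ij}$ in $D$. So $e_J=0$ in $D$, and on $\partial D$ because a domain is not thin at its boundary points. Finally, of three harmonic functions whose maximum is always attained twice, two coincide and dominate the third. So the $\tau_{ij}$ that are maximal at a point of a tract coincide near it.
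\end{proof}

The classes in $(c)$ are the \emph{parts} of the tract. If $J$ is a part, then $[E_J]=-|J||J^c|M$ in the tract and on its boundary. So the tract is a component of $\{[E_J]<0\}$, and $[E_J]$ takes positive values near each of its boundary points.

For a differential operator $\xi$, let $|\xi|_B$ be the largest size of a coefficient of its remainder modulo $L_B$, expanded in powers of $\partial-u_b$. This depends only on the action of $\xi$ on $X_B$. Where $\tau_{ij}\le\eps$ for $i,j\in B$, the factorization of $L_C$ gives $|\xi|_C\le|\xi|_B+O(\eps)$ for $C\subset B$.

\begin{lemma}\label{interp}
Let $J$ be partitioned into sets $B$, and let $\xi$ have order $l<|J|$. The following holds almost everywhere on the set where $\tau_{ij}\le\eps$ for $i,j$ in the same $B$, while $[q_{ij}^I]\ge\tau_{ij}-\eps$ for all other $i,j\in J$ and all $I$.
\begin{enumerate}
\item[$(a)$] We have $\xi=\sum_B\theta_BL_{J\setminus B}$, where $\theta_B$ has order less than $|B|$ and
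\[
|\theta_B|_B\le|\xi|_B-\sum_{i\in J}\tau_{ib}+O(\eps).
\]
\item[$(b)$] Let $\eps=0$ and $l\ge1$. Suppose that there are functions $\gamma_j$ with $|\xi-\gamma_b|_B\le s$ and $[\gamma_i-\gamma_j]\le s+\tau_{ij}$. Then the leading coefficient of $\xi$ has size at most $s$. If $l\ge2$, or if all $\gamma_j$ vanish, its size is at most $s-M_J$, where $M_J=\max_{i,j\in J}\tau_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=\sum_{i\in J}\tau_{ib}$. The map $\theta\mapsto\theta L_{J\setminus B}$ modulo $L_B$ has a matrix with entries of size at most $t+O(\eps)$. Its determinant $\pm W_J/(W_BW_{J\setminus B})$ has size $|B|t+O(\eps)$ by \eqref{tel}. Cramer's rule gives $(a)$.

For $(b)$ choose $J'\subset J$ with $l+1$ elements, containing a pair with $\tau_{ij}=M_J$. Let $a$ belong to a pair in $J'$ for which $\tau_{ij}$ is least. For each $j\in J'$ there is $i\in J'$ with $\tau_{ij}=M_J$. If $l\ge2$ we can take $i\ne a$: otherwise the partner of $a$ is at distance $M_J$ from $a$, and then all distances in $J'$ equal $M_J$. So $\sum_{i\in J'}\tau_{ij}$ is at least $M_J$, and at least $M_J+\tau_{aj}$ if $l\ge2$. Now apply $(a)$ to $\xi-\gamma_a$ and $J'$.
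\end{proof}

\subsection{Periodic points}
For a sequence $p=p_k$ put $\tilde f(z)=f(z+p)$. Let $\gamma_{ij}$ be a branch of $\log(\tilde w_jw_i/\tilde w_iw_j)$. Let $\eta_B$ be the operator of order less than $|B|$ such that
\[
\eta_By=\tilde y\,w_b/\tilde w_b-y\quad\text{for } y\in X_B,
\]
written in powers of $\partial-u_b$. Put $[\eta_B]=|\eta_B|_B$. For $C\subset B$ we have
\begin{equation}\label{restr}
1+\eta_B=e^{\gamma_{bc}}(1+\eta_C)\quad\text{on }X_C .
\end{equation}

\begin{definition}
Let $p_k$ have a finite non-zero limit. A family is \emph{$p$-periodic at $z_0$} if the following holds near $z_0$. For each cluster $I$ at $z_0$, the operator $\eta_I$ is small and $\int_z^{z+p}u_{ij}$ is bounded for $i,j\in I$. For $i,j$ in different clusters, $\tilde u_{ij}/u_{ij}-1$ is small. The point $z_0$ is \emph{periodic} if this holds for some $p$ along some subsequence.
\end{definition}

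By \eqref{restr} this is an open condition. It is preserved if $p$ is replaced by a multiple or changed by a small amount.

A family is \emph{normalized} if $\Delta'/\Delta-\ell$ is small, where $\ell=\ell_k$ is a sequence of constants which vanishes or has a finite non-zero limit. A subset of the boundary of a domain $D\subset G$ is \emph{null} if it has harmonic measure zero in each component of $D\cap G'$, for every disc $G'\Subset G$.

\begin{theorem}\label{local}
In a normalized family, the non-periodic boundary points of each tract form a null set.
\end{theorem}

The proof runs as follows. Lemma \ref{interp}$(b)$ implies that the logarithm of the distance between a system and a nearby translate is subharmonic across the boundary of a tract. By Liouville's theorem, such a translate must be exceedingly close (section \ref{s3}). Nearby translates exist by recurrence, so the system is periodic on the unit scale about a typical boundary point (section \ref{s4}). The same Liouville argument carries the periodicity up to the scale $T$ (section \ref{s5}).

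\section{Comparison of a family with its translate}\label{s3}

\subsection{Layered families}
In this section $G$ is convex. A family is \emph{layered} if the $[\hat\Delta_J]$ are locally Lipschitz, and the $\tau_{ij}$ and $[q_{ij}^I]$ are piecewise linear functions of $x=\re z$; we allow $[q_{ij}^I]\equiv-\infty$. We say that $i$ and $j$ are \emph{linked} at $z$ if $[q_{ij}^I](z)<0$ for some $I$. The components of the resulting graph are the \emph{blocks} at $z$. They are contained in the clusters.

A locally finite set of vertical \emph{lines} divides $G$ into \emph{strips} in which the blocks are constant and the $\tau_{ij}$ are linear. The blocks on a line refine those on either side. Lemma \ref{interp} applies to the blocks of a strip with $\eps=0$, and to the blocks of a line with $\eps$ proportional to the distance from it.

If $i,j$ are linked at $z$, then $W_{Ij}/W_{Ii}$ is almost constant near $z$ outside the exceptional discs. So $w_j/w_i$ is regular there. For a block $B$ at $z$, integration along paths avoiding these discs shows that \eqref{iter} gives a tame basis. For bounded $p$, Cramer's rule now gives the first half of condition (B) below.

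Let $p$ be any sequence for which the following holds.
\begin{enumerate}
\item[(A)] The $\gamma_{ij}$ are tame and $[\gamma_{ij}]\le\tau_{ij}$.
\item[(B)] If $B$ is a block at $z$, then $\hat\Delta_B\eta_B$ is tame near $z$. If $z$ lies in a strip, then $[\eta_B](z)\le0$.
\end{enumerate}
For a union $I$ of blocks at $z$ put
\[
\phi_I(z)=\max\big\{[\eta_B](z),\ [\gamma_{ij}](z)-\tau_{ij}(z)\big\},
\]
the maximum being taken over these blocks and over $i,j\in I$. In a strip, $[\hat\Delta_B]$ is harmonic for each block, by \eqref{tel}. So $\phi_I$ is subharmonic and non-positive there.

\begin{lemma}\label{tip}
Let $I$ be a cluster on a line $\Lambda$, and let $\phi_I<0$ at one point of $\Lambda$. Then near every point of $\Lambda$ the function $\phi_I$ is negative and subharmonic, and $\eta_I$ is small.
\end{lemma}

\begin{proof}
We may assume that $\Lambda=\{x=0\}$, $1\in I$ and $w_1=1$. Near $\Lambda$ let $s$ be the maximum of the $[\eta_C]$, for the blocks $C\subset I$ of $\Lambda$, and of the $[\gamma_{ij}]$, $i,j\in I$. Thus $s=\phi_I$ on $\Lambda$.

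Suppose that $s_0=s(z_0)<0$ with $z_0\in\Lambda$. By \eqref{restr} and Lemma \ref{interp}$(a)$, the operator $\eta_I$ is small near $z_0$, and $s$, $[\eta_I]$ and $\phi_I$ differ there by $O(|x|)$. In particular, $\phi_I$ is upper semicontinuous. Write $\eta_I=\sum_{l\ge1}\xi_l\partial^l$. If $s_0>-\infty$, let $l$ be the largest index with $[\xi_l](z_0)=s_0$. On a block $B$ of a strip, $\eta_I$ acts as $\gamma_{1b}+\eta_B$ plus quadratic terms. Near $z_0$ these terms, and the terms of order greater than $l$, have size at most $s_0-c$ for some $c>0$. Lemma \ref{interp}$(b)$ yields
\begin{equation}\label{key}
[\xi_l]\le\max\{\phi_I,s_0-c\}-\begin{cases}0&\text{if }l=1,\\ M_I&\text{if }l\ge2.\end{cases}
\end{equation}
So a smooth function touching $\phi_I$ from above at $z_0$ also touches the subharmonic function $[\xi_l]$ from above, and has non-negative Laplacian at $z_0$. Hence $\phi_I$ is subharmonic near the points of $\Lambda$ where it is negative.

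By the maximum principle, $\phi_I<0$ in both adjacent strips. By \eqref{restr}, $s\le\phi_I+O(|x|)$ there. Let $z_1$ be an endpoint of an interval of $\Lambda$ on which $\phi_I<0$. Then $\phi_I$ is negative and subharmonic in a disc about $z_1$ slit along a radius. So its mean over $|z-z_1|=r$ is at most $-c\sqrt r$ for small $r$. Since $s$ is a maximum of sums of subharmonic and Lipschitz functions, we obtain $s(z_1)\le-c\sqrt r+O(r)<0$. Thus $\phi_I<0$ on all of $\Lambda$.
\end{proof}

We call $p$ \emph{pinned} at the origin if, for some $j$, the values at the origin satisfy $\gamma_{1j}(0)=0$ and $\log|u_{1j}(0)|=o(T)$.

\begin{lemma}\label{liou}
Let $G=\C$, and let the hypothesis of Lemma \ref{tip} hold for each cluster on each line. Let $0$ be a boundary point of a tract and let $p$ be pinned there. Suppose that the family is normalized, with $[\Delta'/\Delta-\ell]\equiv[\tilde\Delta/\Delta-e^{\ell p}]\equiv-\infty$. Then $\eta$ is tame and $[\eta]\equiv-\infty$.
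\end{lemma}

\begin{proof}
By Lemma \ref{tip}, $\phi$ is subharmonic and non-positive in $\C$. So it is a constant $s_0<0$. If $s_0=-\infty$, the conclusion follows from \eqref{restr} and Lemma \ref{interp}$(a)$.

Let $s_0$ be finite, take $w_1=1$, and apply \eqref{key} at $0$. If $l\ge2$, then $[\xi_l]\le s_0-M$ with equality at $0$, contrary to the mean value inequality. So $l=1$ and $[\xi_1]=s_0$ near $0$. Up to errors which near $0$ are $O(e^{(s_0-c)T})$, we have $\tilde y=y+\xi_1y'$, and therefore
\[
e^{\ell p}-1=\ell\xi_1+N\xi_1' .
\]
If $\ell=0$, this gives $[\xi_1'](0)<s_0$. The same is true if $\ell\to\ell_\infty\ne0$. Otherwise $[\xi_1']=s_0$ near $0$ by the maximum principle, so that $\xi_1''/\xi_1'\to0$ by \eqref{logder}, whereas differentiation of the last equation gives $\xi_1''/\xi_1'\to-\ell_\infty/N$.

So $\xi_1$ is constant up to an error as above. Since $e^{\gamma_{1j}}-1=\xi_1u_{1j}$ with such an error, and $p$ is pinned, we get $[\xi_1](0)<s_0$. This is a contradiction.
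\end{proof}

\subsection{Continuation of periodicity}

\begin{lemma}\label{cont}
Assume Theorem \ref{local} for fewer than $n$ functions. Let a normalized family in a convex domain $G$ be $p$-periodic at $z_0$, with $\lim p_k$ imaginary. Suppose that every tract other than $G$ has a periodic boundary point. Then the family is layered, and for some integer $d\ge1$ it is $dp$-periodic everywhere. We can take $d=1$ if the boundaries of all sets $\{\tau_{ij}>0\}$ lie on the vertical line through $z_0$.
\end{lemma}

\begin{proof}
We begin with three observations, valid for any period $p$.

(1) Near a $p$-periodic point, $\tilde\Delta_J/\Delta_J-1$ has negative size. For subsets of a cluster this follows from the definition, and in general from \eqref{tel}. By \eqref{logder}, $p([\hat\Delta_J]_x-i[\hat\Delta_J]_y)$ tends to an element of $2\pi i\Z$ almost everywhere. So $[\hat\Delta_J]$ is a convex piecewise linear function of the coordinate orthogonal to $\lim p_k$.

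(2) Let $f$ be tame with $[f]\le0$ in a domain, and let $\int_z^{z+p}f$ be small near one point. By the maximum principle this integral, and hence $\tilde f-f$, is small everywhere. Integrating $f(\zeta)\cot(\pi(\zeta-z)/p)$ around a rectangle centered at $z$ with sides $|p|$ and $\eps T$, we find that $f$ is small. Consequently, if $g$ is regular and zero-free and $\tilde g/g-1$ is small somewhere, then $g'/g-2\pi im/p$ is small everywhere, for some integer $m$.

(3) Let $M=0$ in a domain containing a $p$-periodic point, and let $w_1=1$. By (2), the $u_j$ and the coefficients of $L$ are constant up to small errors. The $u_j$ are bounded, and hence so are these coefficients, by \eqref{logder}. Let $\mathsf A$ be the companion matrix of the constants. Then $e^{p\mathsf A}-1$ is small, so the family is $p$-periodic in the whole domain. A companion matrix of this kind has distinct eigenvalues in the limit, and thus a non-zero one. So any two periods have a common multiple, up to a small error.

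By (1) and Lemma \ref{tracts}, in a tract $D\ne G$ the function $M$ is affine and non-constant, and $D$ is the intersection of $G$ with a half-plane. By (2), applied to a $u_{ij}$ with $\tau_{ij}=M$, any two periods at points of $D$ have a common multiple up to a small error. The set $\{M=0\}$ is convex. If it has interior points, its interior is adjacent to every tract. Otherwise there are at most two tracts, with a common boundary.

It follows that all periods at the given boundary points are commensurable with $p$. So the boundaries are vertical, and there are at most two tracts. After passing to a multiple of $p$, the family is $p$-periodic at these points and in the interior of $\{M=0\}$. If $I$ is a part of a tract, then by Lemma \ref{tracts} and (2) the $w_j$ with $j\in I$ form a normalized family in the tract. It is $p$-periodic somewhere, and Theorem \ref{local} applies to it. For $i,j$ in different parts, $\tilde u_{ij}/u_{ij}-1$ is small in the tract.

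By induction on $n$ we obtain finitely many vertical lines and an integer $d$ with the following property. The family is $dp$-periodic off these lines, and each cluster on each line is $dp$-periodic at some point of that line. In the situation of the last sentence of the lemma we may use $z_0$ as the periodic boundary point, so that $d=1$. By (1) the family is layered. Conditions (A) and (B) hold for $dp$, and Lemma \ref{tip} completes the proof.
\end{proof}

\section{Typical boundary points}\label{s4}

\subsection{A stationary limit}
We need the following result on Cauchy integrals, due to Nazarov, Treil and Volberg and to Tolsa \cite{NTV1,NTV2,To}. If $\mu$ is a finite positive measure whose Cauchy transform is bounded by $1$ almost everywhere, then $\mu(D(z,r))\le Cr$, and for every finite measure $\nu$,
\begin{equation}\label{weak}
\mu\Big\{z:\ \sup_{r>0}\Big(\frac{|\nu|(D(z,r))}r+\Big|\int_{|\zeta-z|>r}\frac{d\nu(\zeta)}{\zeta-z}\Big|\Big)>K\Big\}\le\frac{C\|\nu\|}K .
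\end{equation}

In the next lemma, $U$ runs through finitely many sequences of subharmonic functions such that $T^{-1}U(Tz)$ converges in $L^1_{\rm loc}(G)$ after subtraction of constants. For one of them, $F$, no subtraction is needed; its limit is $F_\infty$.

\begin{lemma}\label{stat}
Let $Z$ be a non-null subset of the boundary of a component $D$ of $\{F_\infty<0\}$. There are a constant $K$ and a probability space with an invertible measure preserving map $S$ such that to almost every point $\omega$ there correspond points $z_k$, along a subsequence, with the following properties. Here $c(U)$ is the mean of $U$ over $D(z_k,1)$.
\begin{enumerate}
\item[$(i)$] We have $z_k/T\to z_0\in Z$ and $|c(F)|\le K$. The mean of $|U-c(U)|$ over $D(z_k,R)$ is at most $KR$, for $1\le R\le T/K$.
\item[$(ii)$] There is a $K$-Lipschitz subharmonic function $g\ge0$ in $D(z_k,T/K)$ with $F\le-g$ where $g>0$, such that $1/K\le g(z_k)\le K$ and $\max_{D(z_k,R)}g\ge R/K$.
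\item[$(iii)$] The numbers $c(U)$ converge in $[-\infty,\infty]$, and $U(z_k+\cdot)-c(U)$ converges to a function $U_\omega$. The limits for $S^m\omega$ are those taken at $z_k+\zeta_m$, where $\zeta_m/m\to\lambda\ne0$ as $m\to\pm\infty$.
\item[$(iv)$] As $R\to\infty$, $U_\omega(Rz)/R$ converges to a function which is linear on each side of the line $\lambda\R$. It vanishes on this line if $\lim c(U)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a disc $G'$ and a component $D'$ of $D\cap G'$ in which $Z\cap G'$ has positive harmonic measure. Fix $a\in D'$. Let $D_k$ be the component of $\{F<0\}\cap TG'$ containing $Ta$. It is simply connected; let $\varphi$ map the unit disc conformally onto it with $\varphi(0)=Ta$. Since $F_\infty$ takes positive values near each point of $\partial D$, the domains $D_k/T$ tend to $D'$ in the sense of Carath\'eodory. As their areas are bounded, the maps $\varphi/T$ converge in $H^2$.

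Let $g_0$ be $T$ times the Green function of $D_k$ with pole $Ta$, extended by $0$. Then $F\le-cg_0$ in $D_k$ away from the pole. Let $z\in D_k$ be at distance $r\le\eps T$ from a nearest boundary point $z_1$. If $z_1\in\partial(TG')$, then $g_0(z)\le Cr$. Otherwise $F(z_1)\ge0$, and the mean value inequality gives $\max_{D(z_1,2r)}F\ge cg_0(z)$. Now \eqref{tsuji}, applied to $g_0$ and $F^+$, again gives $g_0(z)\le Cr$. So $g_0$ is uniformly Lipschitz away from its pole, and $|\varphi'|\ge cT$. We take $g=cg_0$.

Put $\Gamma(t)=\varphi(e^{(it-1)/T})$. The image $\mu$ of Lebesgue measure on $[0,2\pi T]$ under $\Gamma$ is a multiple of the Riesz measure of $\max\{g_0,1\}$ off the pole. So its Cauchy transform is bounded. The Riesz measures of the $U$ have mass $O(T)$ on compact sets. By \eqref{weak}, the mean estimate in $(i)$ holds at $\Gamma(t)$ for all but a proportion $O(1/K)$ of the values $t$. The positive harmonic function $\log(|\varphi'|/cT)$ is bounded at $0$. So $|\varphi'|\le KT$ in the Stolz angle at $e^{it/T}$, for all but a proportion $O(1/\log K)$ of the values $t$.

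Call $t$ \emph{good} if both conditions hold. In what follows, constants may depend on $K$. For good $t,t'$ we have $|\Gamma(t)-\Gamma(t')|\le C(1+|t-t'|)$. If moreover $\Gamma(t)/T$ tends to a point of $G'$, then $(ii)$ and $|c(F)|\le C$ hold at $\Gamma(t)$.

Choose $t$ at random. Record $\Gamma(t)/T$ and, for each $m\in\Z$, the least $K$ for which $t+m$ is good, the difference $\Gamma(t+m)-\Gamma(t)$, and the data in $(iii)$ at $\Gamma(t+m)$. The laws of these records are tight. A limit law is invariant under the shift of $m$, and each point of its support is a limit of actual records. The limit of $\Gamma(t)/T$ is shift invariant and distributed by harmonic measure. So for large $K$, the event that it lies in $Z\cap G'$ and that $m=0$ is good has positive probability. Let $S$ be the first return map to this event. We may assume that $S$ is ergodic.

By Kac's lemma $\zeta_1$ is integrable, so $\zeta_m/m\to\lambda$. Since $\mu(D(z,r))\le Cr$, a disc of radius $R$ contains $O(R)$ of the $\zeta_m$. Hence $\lambda\ne0$, and we may take $\lambda$ imaginary. This proves $(i)$--$(iii)$.

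Let $\hat U$ be a subsequential limit of $U_\omega(Rz)/R$. By $(i)$, the differences of the unit means of $U_\omega$ at consecutive $\zeta_m$ are integrable. Birkhoff's theorem shows that $\hat U(iy)=\beta y$ with a fixed $\beta$. By recurrence, $\beta=0$ if $\lim c(U)$ is finite.

Assign each point of the plane to a nearest $\zeta_m$. By $(i)$, the Riesz mass assigned to $\zeta_0$ within any given distance has expectation at most $C$. So the total mass assigned to $\zeta_0$ is integrable. By Birkhoff's theorem, the rescaled Riesz measures converge to a fixed multiple of length on the imaginary axis. Thus $\hat U=\alpha|x|+\beta y+\beta'x$, where only $\beta'$ can depend on the subsequence.

Consider the graph $x=\min_m(\re\zeta_m+|y-\im\zeta_m|)$, on which $x=o(|y|)$. It consists of segments issuing from points $\zeta_m$. By $(i)$, the flux of $\nabla U_\omega$ through such a segment is $O(1+\text{length})$. So Birkhoff's theorem applies to the flux through the graph, and to the Riesz mass on its right. Apply Green's formula to the part of the square $|x|,|y|<R$ on the right of the graph, and divide by $R$. The contributions of the top and the bottom cancel in the limit. That of the right side tends to $2(\alpha+\beta')$. So $\beta'$ is determined too.
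\end{proof}

\subsection{Two applications}

\begin{lemma}\label{nondeg}
If $[\Delta]\equiv0$ in a family, then no tract has a boundary point.
\end{lemma}

\begin{proof}
Put $\delta_J=[\Delta_J]$. Then $\delta_J\le\sum_{i<j\in J}\tau_{ij}$. Since $e_J\ge0$, we have $|\delta_J|\le CM$. Suppose that a tract with part $J_0$ has a boundary point. Apply Lemma \ref{stat} to the functions $k\delta_J(z/k)$ and $F=k[E_{J_0}](z/k)$. The points $z_k$ constructed there lie in the rescaled tract, at distance at least $c$ from its boundary, and $M\le|[E_{J_0}]|$ in the tract. So all $c(U)$ are bounded.

By $(iv)$ we obtain new subharmonic functions $\delta_J$, which vanish on a line and are linear on each side. They still satisfy the relations of Lemma \ref{tracts}$(a)$, and $M\not\equiv0$ by $(ii)$. Denote their values at unit distance on the two sides by $\delta_J^\pm$, so that $\delta_J^++\delta_J^-\ge0$.

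Let $R$ run through the clusters on the side $+$, and $C$ through those on the side $-$. We may assume that there are at least two sets $R$. By \eqref{tel},
\[
\sum_R\delta_R^+=-\sum_{i<j}\tau_{ij}^+<0,\qquad \delta_C^+\le\sum_{i<j\in C}\tau_{ij}^+,
\]
and symmetrically on the other side. If there is only one $C$, then $\delta_R^-\le0$ and thus $\delta_R^+\ge0$, a contradiction. Otherwise some pair of indices is separated by both partitions. Then $\sum_R\delta_R^\pm+\sum_C\delta_C^\pm$ is negative for the upper sign and non-positive for the lower one, again a contradiction.
\end{proof}

\begin{lemma}\label{micro}
Apply Lemma \ref{stat} to the functions $\log|\Delta_J|$ and $F=\log|E_{J_0}|$ of a normalized family, where $J_0$ is a part of a tract. For almost every $\omega$ for which the $u_{ij}$ stay bounded in $D(z_k,1)$, there is a constant $p\ne0$ such that $\eta(z_k+\cdot)\to0$ locally uniformly.
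\end{lemma}

\begin{proof}
\emph{The limit system.} Move $z_k$ to $0$ and normalize by $w_1=1$ and $w_j(0)=1$. The $w_j$ converge, and so do the $\Delta_J$ after multiplication by constants. Hence the $L_J$ and $X_J$ converge. We obtain spaces $X_J$ of entire functions, of dimension $|J|$, which satisfy the identities of \S\ref{wr}. The only differences are that the $\Delta_J$ are defined up to constant factors and that some $q^I_{ij}$ may vanish identically. Also, $\Delta'/\Delta$ is a constant $\ell$.

We regard this system as a constant sequence, with an arbitrary scale $T\to\infty$. The proofs of Lemmas \ref{interp}, \ref{tip} and \ref{liou} apply to it unchanged. By $(iv)$ it is layered, with the single line $\lambda\R$ and with $M=0$ on this line. By $(ii)$, $M\not\equiv0$. Moreover, $(iv)$ says that the $\Delta_J$ have completely regular growth \cite{Az}.

\emph{Bases.} Let $B$ be a block in one of the half-planes $\Pi$. For a link, $q_{ij}^I$ decays exponentially in closed subsectors of $\Pi$, outside exceptional discs. So $w_j/w_i$ has the same asymptotics as a constant multiple of $\Delta_{Ii}/\Delta_{Ij}$. Hence the $Y_l$ have completely regular growth in $\Pi$, with indicators $\re(\lambda_1+\dots+\lambda_l)z$ for certain $\lambda_l\in\C$.

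A bound $\log|f|\le\re\alpha z+o(|z|)$ outside exceptional discs is inherited by a suitable primitive of $f$. Indeed, we integrate from infinity along a direction of $\Pi$ in which $\re\alpha z<0$, or from a finite point if there is no such direction. So \eqref{iter} gives a basis of $X_B/w_b$ with Wronskian $Y_{|B|}$ and
\begin{equation}\label{pure}
\log|\psi_l(z)|\le\re\lambda_lz+o(|z|)
\end{equation}
in closed subsectors of $\Pi$. For a block $C$ of the line, the links have $q_{ij}^I\equiv0$. So $X_C/w_c$ has a basis of exponential type. By \eqref{tel}, $X$ is the direct sum of these $X_C$.

\emph{Recurrence.} The exponents and the blocks are the same for all $S^m\omega$. By Egorov's theorem, almost every $\omega$ lies in a set on which the preceding estimates, and the bound $\log|u_{ij}|\le\tau_{ij}+o(|z|)$, are uniform. By Poincar\'e's theorem there are $m\to\infty$ such that $S^m\omega$ lies in this set and its system tends to that of $\omega$. We mark its objects by the index $(m)$. We may assume that its bases converge too. Put $p=\zeta_m$, and let $Q_m\colon X\to X^{(m)}$ be given by $Q_my=\tilde y$.

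For a block $B$ in $\Pi$ we have $Q_m(w_b\psi_l)=\sum_jc_{lj}w_b^{(m)}\psi_j^{(m)}$, with $|c_{lj}|\le C\|Q_m\|$. Since $\tilde\psi_l$ satisfies \eqref{pure}, Cramer's rule shows that
\begin{equation}\label{triang}
c_{lj}=0\quad\text{unless }\re\lambda_jz\le\re\lambda_lz\text{ in }\Pi.
\end{equation}
Let $Q$ be a limit of $Q_m/\|Q_m\|$. It is a non-zero endomorphism of $X$ preserving all $X_J$. Write it as a differential operator of order $l<n$. Its coefficients are entire and of exponential type, because $Q$ preserves the spaces $X_C$. By \eqref{pure}, \eqref{triang} and Cramer's rule, $|Q|_B\le0$ for all blocks on both sides.

If $l\ge1$, Lemma \ref{interp}$(b)$ shows that the leading coefficient has size at most $-M$. This is impossible for a non-zero entire function of exponential type. So $Q$ is multiplication by the constant $Q1$. As $Q_m1=1$, we conclude that $Q_m$ tends to the identity.

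\emph{Conclusion.} Thus $\eta\to0$ locally uniformly as $m\to\infty$. Move the origin to a point where some $u_{1j}$ is non-zero, and change $p$ by $o(1)$ so that it is pinned. Suppose that $\eta\not\equiv0$ for all $m$. Define $T=T_m\to\infty$ by the condition that the largest modulus of a coefficient of $\eta$ in $|z|\le T$ is $e^{-T}$. The uniform estimates give (A). Together with \eqref{triang}, where the $c_{lj}$ are now bounded, they also give (B). Since $\phi(0)<0$, Lemma \ref{liou} gives $[\eta]\equiv-\infty$, contrary to the choice of $T$. So $\eta\equiv0$ for some $m$, which proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{s5}

We use induction on $n$, the case $n=1$ being trivial. For fixed $n$ we use induction on the \emph{complexity} of a boundary point $z_0$, which is the number of sets $J$ with $e_J(z_0)=0$. It is positive by Lemma \ref{tracts}.

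Suppose that the assertion holds for smaller complexity, but that the non-periodic boundary points of a given complexity form a non-null set $Z$ for some tract. Let $J_0$ be a part of this tract. Choose $\omega$, $z_k$ and $z_0\in Z$ as in Lemmas \ref{stat} and \ref{micro}.

By $(i)$, for each scale $R=R_k$ with $R\to\infty$ and $R=o(T)$, the systems centered at $z_k$ form a normalized family in $\C$, provided that $c(\log|u_{ij}|)\le O(R)$. We call it the \emph{$R$-family}. Its functions $[\hat\Delta_J]$ have at most linear growth, and $[\Delta'/\Delta-\ell]\equiv-\infty$. Again by $(i)$, if $e_J(z_0)>0$ in the original family, then $e_J\equiv+\infty$ in the $R$-family.

\emph{Step 1. Let $D$ be a tract of an $R$-family. If some finite $e_J$ does not vanish identically on $\partial D$, then $D$ has a periodic boundary point.}

If $e_J=0$ on $\partial D$ outside a null set, then Beurling's estimate of harmonic measure shows that $e_J(z)\to0$ as $z$ tends to any point of $\partial D$ from within $D$. Since $D$ is not thin at such a point, $e_J=0$ on $\partial D$. So $e_J>0$ on a non-null set. Its points have smaller complexity than $z_0$, and the induction hypothesis applies.

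\emph{Step 2. Let an $R$-family be $p$-periodic at a boundary point of a tract $D$. Move this point to $0$, and suppose that $p$ is pinned. Then, for some $d\ge1$, there is a pinned $p'$ with $p'-dp$ small for which $\eta$ is tame and $[\eta]\equiv-\infty$. We can take $p'=p$ unless $0<e_J(0)<\infty$ for some $J$.}

We may assume that $D=\{x>0\}$; see the proof of Lemma \ref{cont}. Let $J$ be a part of $D$. By \eqref{tsuji} there is at most one other tract $D'$. If $0\in\partial D'$, then $D'$ has a periodic boundary point. Otherwise $M=0$ just to the left of $0$, and $e_J>0$ there by the convexity of $[E_J]$. If $e_J$ vanished on $\partial D'$, then $M1_D$, $M1_{D'}$ and $e_J1_{\C\setminus D'}$ would be three phases of linear growth. So $D'$ has a periodic boundary point by Step 1.

Now Lemma \ref{cont} applies. A small change makes $dp$ pinned. Each set $\{\tau_{ij}=0\}$ is convex, so one branch of $\gamma_{ij}$ is small on all of it. Thus Lemma \ref{liou} applies as well.

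If $d\ne1$ is needed, then some set $\{\tau_{ij}>0\}$ is bounded by a line $x=x_1\ne0$. Let $J$ be the cluster of $i$ just inside this set. The convex function $e_J$ of $x$ vanishes there, and its slope jumps at $x_1$. Hence $0<e_J(0)<\infty$.

\emph{Step 3. The first period.} Let $H=1+\max_{i,j}c(\log|u_{ij}|)^+$. Then $H=o(T)$, because $M(z_0)=0$. For a point $z'$ and a period $p$, let the \emph{radius of periodicity} be the largest $R\le T/2K$ such that the coefficients of $\eta$ are at most $e^{-R}$ in $D(z',R)$. We claim that there are $z'=z_k+O(H)$ and a period $p$, pinned at $z'$, whose radius of periodicity satisfies $R/H\to\infty$.

If $H$ is bounded, this follows from Lemma \ref{micro}. Let $H\to\infty$, and consider the $H$-family. Here $M(0)=1$ and $[E_{J_0}](0)=0$. The function $g$ in $(ii)$ has a limit $g_\infty$, which is unbounded and takes positive values near $0$, and $[E_{J_0}]\le-g_\infty$ where $g_\infty>0$. Since $[E_{J_0}]\ge-CM$, the function $M$ is non-constant and $g_\infty=0$ where $M=0$. So the tract $D$ containing $0$ is not the plane. Let $J$ be a part of it.

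If $e_{J_0}$ vanished on $\partial D$, then
\[
g_\infty1_D,\qquad [E_{J_0}]^+1_D,\qquad [E_J]^+
\]
would be three phases of linear growth. The second is non-trivial by the maximum principle at $0$. So $D$ has a periodic boundary point by Step 1. A small change makes its period pinned, and Step 2 proves the claim.

\emph{Step 4. Increasing the radius.} Let $R$ be the radius of periodicity, and suppose that $R=o(T)$. The $R$-family is $p$-periodic at $0$. We have $M(0)=0$, and $0$ is a boundary point of a tract by $(ii)$. By the definition of $R$, we cannot have $p'=p$ in Step 2. So $c(\log|E_J|)$ is comparable to $R$ for some $J$, and $p'$ has a radius of periodicity $R'$ with $R'/R\to\infty$.

This can happen at most once for each $J$. After finitely many repetitions we therefore have $R\ge cT$. The integrals $\int_z^{z+p}u_{ij}$ remain bounded, because they are almost constant in the disc of periodicity. So $z_0$ is periodic, contrary to $z_0\in Z$. \qed

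\section{Beginning of the proof of Theorem \ref{main}: An exact symmetry}\label{s6}

We may assume that $W=1$, so that $E=w_1\cdots w_n=1/\Delta$. We use the notation of Nevanlinna theory \cite{GO}, and write $\H$ for the upper half-plane.

\subsection{Growth}
The functions $\log T(r,w_j)$ have at most polynomial growth \cite{Laine}. By the lemma on the logarithmic derivative, so have $m(r,u_j)$ and $m(r,1/E)$. A theorem of Miles \cite{Mi} says that if $E$ has real zeros and infinite order, then $N(r,1/E)=o(T(r,E))$ outside a set of logarithmic density zero. Hence $E$ has finite order, as in \cite[\S2]{BER}. So has
\[
V(r)=T(r,E)+\sum_jT(r,u_j).
\]
Since $T(r,A_j)=O(V(r))$, the order of $V$ is at least $\rho$. Fix $\sigma\in(1,\rho)$, and put
\[
V^*(r)=\max_{1\le t\le r}(r/t)^\sigma V(t).
\]
Call $r$ a \emph{record} if $V^*(r)=V(r)$.

Let $r_k\to\infty$ be records with $V(tr_k)\le Ct^KV(r_k)$ for $t\ge1$. Put $T=V(r_k)$. The systems $w_j(r_kz/T)$ form a family in either half-plane. The functions $h=[\Delta]$, $\tau_{ij}$ and $[E_J]$ are defined in the whole plane. Moreover, $-h$, $\tau_{ij}$ and $[E_J]$ are subharmonic and of finite order there, since $E$ and $E_J$ are entire, and $u_j$ differs from an entire function by the logarithmic derivative of a canonical product. As in Lemma \ref{tracts}, $\tau_{ij}$ is continuous in $\C$, and harmonic where positive.

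\begin{lemma}\label{limit}
In this situation $h$ is non-constant in $\H$, and $\H$ contains a boundary point of a tract.
\end{lemma}

\begin{proof}
By the choice of $T$, the functions $h$ and $M$ do not both vanish identically. Near $0$ we have $M,-h\le C|z|^\sigma$. So neither $M$ nor $-h$ is a positive harmonic function in a half-plane. If $h\equiv0$, one of the half-planes therefore contains a boundary point of a tract, contrary to Lemma \ref{nondeg}. Now $h$ is symmetric in case $(a)$ and harmonic in case $(b)$, so $h\not\equiv0$ in $\H$. Thus $h$ takes positive values in $\H$. Since $h\le CM$, so does $M$. Finally, $h$ is not a positive constant, because $h(0)=0$ and $-h$ is subharmonic.
\end{proof}

We have $T(2r,E)=O(T(r,E)+1)$. Indeed, if $m$ is even and exceeds the order of $E$, then the $m$th Fourier coefficient of $\log|E(re^{i\theta})|$ is
\[
-\frac1{2m}\sum_{E(x)=0}\min\{|x|/r,\ r/|x|\}^m .
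\]
Hence $n(4r,1/E)+\sum_{|x|>4r}(r/|x|)^m=O(T(r,E)+1)$. Up to an error of this order in the mean, $\log|E|$ agrees on $|z|=r$ and $|z|=2r$ with one harmonic polynomial of degree less than $m$. The assertion follows.

Define $T^*$ like $V^*$, with $T(t,E)+t^\sigma$ in place of $V(t)$. Then $T^*(tr)\le Ct^KT^*(r)$ for $t\ge1$, and we take $K$ greater than the order of $V$. Suppose that $V/T^*$ is unbounded. The first radius $t_k$ at which it equals $k$ is a record. Let $r_k$ maximize $V(t)/t^K$ for $t\ge t_k$. Then the $r_k$ are records to which Lemma \ref{limit} applies, and $T^*(r_k)=o(V(r_k))$. So $h\equiv0$, a contradiction.

Thus $V^*$ is comparable to $T^*$, and Lemma \ref{limit} applies to all sequences of records. The function $\log(V^*(r)/r^\sigma)$ increases only at records, and by a bounded amount on each dyadic interval. Since $\sigma<\rho$, the dyadic intervals containing a record have positive upper density. By Poincar\'e recurrence \cite{Fu}, we can fix records $r_k\to\infty$ and numbers $R_j\to\infty$ such that
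\begin{equation}\label{rec}
[R_jr_k,4R_jr_k]\text{ contains a record whenever }k\ge j.
\end{equation}

\subsection{The maps $\Theta_d$}
In case $(a)$ we have $E'/E=P_0\psi_0$, where $P_0$ is a polynomial and $\im\psi_0\ge0$ in $\H$. This is the Levin--Ostrovskii representation; see \cite[Lemma 4]{BE3}. In case $(b)$, $E'/E$ is a polynomial. By Lemma \ref{limit}, $E$ is transcendental. It follows that $f=\Delta'/\Delta$ satisfies $zf(z)\to\infty$ and $zf'(z)/f(z)=O(1)$ as $z\to\infty$ in closed subsectors of $\H$. So for each integer $d\ge1$ there is a holomorphic map $\Theta_d$, defined near $\infty$ in every such sector, with
\[
\int_z^{\Theta_d(z)}\Delta^{1/N}=0,\qquad \Theta_d(z)-z\sim\frac{2\pi idN}{f(z)}.
\]

Consider the family given by a sequence of records. By Hurwitz's theorem $h$ has no critical points in $\H$. Near a point of $\H$ put $\zeta=\log\int\Delta^{1/N}$, integrating from a nearby point where $h$ is smaller. After rescaling, $\zeta$ converges to a conformal coordinate with real part $h/N$. In this coordinate $\Delta=e^{N\zeta}$, so the family is normalized, and $\Theta_d$ is translation by $2\pi id$. Up to a small error, every period has a multiple of this form.

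Apply Theorem \ref{local} and Lemma \ref{cont} along chains of discs, starting from the boundary point given by Lemma \ref{limit}. We find that the family is locally layered, and that all points of $\H$ are periodic. The boundaries of the sets $\{\tau_{ij}>0\}$ in $\H$ consist of level curves of $h$.

There are only finitely many such curves. By \eqref{tsuji}, the set $\{\tau_{ij}>0\}$ has finitely many components $D$ in the plane. In case $(b)$, $h$ is a harmonic polynomial and $\tau_{ij}$ is an affine function of $h$ on each $D$ that meets $\H$, so the claim is clear. In case $(a)$, $D\cap\H$ is connected by symmetry. Take $J$ as in Lemma \ref{tracts}$(c)$. Each boundary curve cuts off a region of $\H$ disjoint from $D$, in which $e_J\not\equiv0$ by the convexity used in Step 2 of section \ref{s5}. The restrictions of $e_J$ to these regions, together with their mirror images, are phases of finite order. So their number is finite.

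Choose $d$ such that each curve has a point with period $2\pi id$. By the last sentence of Lemma \ref{cont}, this is a period at every point of $\H$.

\subsection{Exactness}

\begin{lemma}\label{exact}
For some $d$, the forms $u_{ij}\,dz$ are invariant under $\Theta=\Theta_d$.
\end{lemma}

\begin{proof}
Take the records $r_k$ in \eqref{rec}, and let $d$ be any multiple of the integer just chosen. Put $\gamma_{ij}(z)=\int_z^{\Theta_d(z)}u_{ij}$. Define $\phi^d\le0$ in $\H$ like the function $\phi$ of section \ref{s3}, but with $[\gamma_{ij}]$ replaced by $\inf_{m\in\Z}[\gamma_{ij}-2\pi im]$.

This infimum is subharmonic or $\equiv-\infty$. Indeed, by a theorem of Eremenko and Sodin (see \cite{E}), if finitely many subharmonic functions in a plane domain have subharmonic pairwise minima, then their minimum is subharmonic. Any two of the functions $0$ and $[\gamma_{ij}-2\pi im]$ have the maximum $U=[\gamma_{ij}]^+$. So the theorem applies to their sums with $U$, for $|m|\le m_0$, and we let $m_0\to\infty$. Near a point where $\tau_{ij}=0$, the infimum is the size of the small branch. By Lemma \ref{tip}, $\phi^d$ is subharmonic in $\H$ or $\equiv-\infty$.

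Suppose that $\phi^d\not\equiv-\infty$ for all these $d$. Then the mean of $|\phi^d(Rz)|$ over any compact disc in $\H$ is $O(R)$ as $R\to\infty$. Choose $k=k(j)$ growing rapidly, and records $r_j'$ as in \eqref{rec}. Then $V(r_j')\ge R_j^\sigma V(r_k)$.

By Lemma \ref{limit} and Theorem \ref{local}, the family given by the $r_j'$ has a periodic boundary point. We may take its period to be $2\pi id$, with one of our $d$. Near this point, all $\eta_B$ and suitable branches of all $\gamma_{ij}$ are at most $\exp(-cV(r_j'))$, outside a set of vanishing relative measure. If $k(j)$ grows fast enough, it follows that $\phi^d\le-c'R_j^\sigma$ on most of a disc $R_jD_0$, where $D_0\Subset\H$ stays in a compact set of discs. This contradicts $\sigma>1$.

So $\phi^d\equiv-\infty$ for some $d$. Hence the fixed function $f=\gamma_{ij}'=(u_{ij}\circ\Theta)\Theta'-u_{ij}$ has size $-\infty$. Let $1<\alpha<\sigma$. In the sector $|\arg z-\pi/2|\le\pi/2\alpha$ we have $\log|f(z)|\le CV(2|z|)$. If $f\not\equiv0$, Carleman's formula gives
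\[
\int\log|f(r_ke^{i\theta})|\cos\alpha\Big(\theta-\frac\pi2\Big)\,d\theta\ge-Cr_k^\alpha\Big(1+\int_1^{r_k}\frac{V(2t)}{t^{\alpha+1}}\,dt\Big)\ge-C'V(r_k),
\]
where the integral on the left is taken across the sector. This is a contradiction.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}: Classification}\label{s7}

\subsection{Proportional logarithmic derivatives}
Suppose first that $u_{1j}=c_jf$, with distinct constants $c_j$ and a meromorphic function $f$. Then $1/E$ is a constant multiple of $f^N$, so $f$ has no zeros. If $f$ has no poles, then $f=e^P$ with a polynomial $P$, and we obtain \eqref{ex1}. This is always so in case $(b)$.

At a pole of $f$ the $w_j$ vanish to distinct orders. Since $W\ne0$, these orders are $0,\dots,n-1$. So the $c_j$ form an arithmetic progression. After renumbering, $w_j$ is a constant multiple of $w_1F^{j-1}$, where $F=w_2/w_1$. Then $w_1^n(F')^N$ is constant, and $F$ is locally univalent. Writing $F=y_2/y_1$ with $y_1^2=1/F'$, we obtain \eqref{ex2}.

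\subsection{The remaining case is impossible}
Suppose that some quotient $\kappa=u_{1j}/u_{12}$ is non-constant. Let $\Phi$ be the meromorphic map whose components are all the $u_{1j}/u_{12}$ and $\kappa'/u_{12}$. By Lemma \ref{exact}, $\Phi\circ\Theta=\Phi$.

Let $\Sigma$ be the Riemann surface of the germs of the curve parametrized by $\Phi$; compare \cite{ER}. Then $\Phi=\Phi_1\circ\pi$, where $\pi\colon\C\to\Sigma$ is holomorphic and onto, and $\pi\circ\Theta=\pi$. The $u_{1j}\,dz$ are pullbacks of meromorphic forms $\omega_j$ on $\Sigma$. The surface $\Sigma$ is the sphere, a torus, $\C$ or $\C\setminus\{0\}$.

In the last two cases $\pi$ is an entire function. It is constant on the orbits of $\Theta$, and such an orbit has at least $cV(r_k)$ points in $|z|\le2r_k$. Thus $T(8r_k,\pi)\ge c'V(r_k)$. If a component of $\Phi_1$ took some value infinitely often, the second fundamental theorem would give $T(r,\pi)=o(V(2r))$, a contradiction. So $\Phi_1$ is rational.

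In all cases, the $\omega_j$ are meromorphic on the compactification of $\Sigma$, and $\pi$ has finite order. If they had only simple poles, the lemma on the logarithmic derivative (applied to sigma functions in the case of a torus) would give $m(r,u_{1j})=O(\log r)$, contrary to Lemma \ref{limit}. So there is a multiple pole. It is omitted by $\pi$, since the poles of the $u_{1j}$ are simple. Hence $\pi$ is entire. As $V(r)=O(T(r,\pi))$, its order exceeds $1$.

Let $\pi$ take the value $a$ with multiplicity $m$ at some point. Since $W\ne0$, the orders at $a$ of the linear combinations of the functions $\exp\int\omega_j$ form an arithmetic progression with difference $1/m$. So $m$ depends only on $a$, and every critical value of $\pi$ is totally ramified. By the second fundamental theorem, there are three possibilities.

If $\pi$ omits a finite value, then it has no critical points, and it has order $1$. If $\pi$ has two critical values $a$ and $a'$, then both have multiplicity $2$. The entire function $(\pi')^2/((\pi-a)(\pi-a'))$ then has no zeros and has characteristic $O(\log r)$. So it is constant, and again $\pi$ has order $1$. There remains the case $\pi=a+\chi^m$, where $m\ge1$ and $\chi'=e^P$ with a polynomial $P$ of degree at least $2$.

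In this case $u_{1j}=R_j(\chi)\chi'$ with rational functions $R_j$, and $R_1=0$. For each $a\in\C$, the functions $e^{-P/2}$ and $(\chi-a)e^{-P/2}$ solve $y''+Ay=0$ with the non-constant polynomial $A=P''/2-(P')^2/4$. By \cite[Theorem 3]{HSW} they cannot both have only real zeros. So $\chi$ takes every value at a non-real point.

At such points the $u_{1j}$ are finite and $\Delta\ne0$. Hence the $R_j$ are polynomials, and the polynomial $\Delta$ formed for the system $\exp\int R_j$ is a non-zero constant. Let $J$ be the set of indices for which $R_j$ is constant. If $J^c$ is non-empty, then \eqref{q} and \eqref{tel} show that this polynomial has positive degree. So all $R_j$ are constant, and hence so is $\kappa$. This contradiction proves Theorem \ref{main}. \qed

\end{document}
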